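\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Flashing jump rates]{Flashing jump rates and the type of a random walk: a doubly logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recurrence and transience of a graph survive any bounded change of its conductances. We study the same stability problem for symmetric jump rates that vary deterministically in time, so that the counting measure stays invariant. Stability is known on lattices, where it follows from Gaussian bounds. We show that it fails on general graphs of bounded degree, and we find the critical size of the perturbation. Let all rates be within $(\log\log t)^{-p}$ of $1$ at large times $t$. If $p>1$, the walk has the type of the graph. If $p<1$, it can be transient on a recurrent tree and recurrent on a transient tree. On suitable planar graphs both reversals occur even if each rate changes only once, by an arbitrarily small decrease. The examples adapt the squeezing ratchet from the theory of Brownian motors.
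\end{abstract}

\maketitle

\section{Introduction}

A connected graph is either recurrent or transient for the simple random walk; this is its \emph{type}. By Rayleigh's principle, conductances lying between two positive constants do not affect the type. Whether this remains true for conductances that depend on time was asked, for monotone environments, by Amir et al.\ (2020) and by Dembo et al.\ (2014).

We consider the walk $X$ that crosses the edge $xy$, in either direction, at a prescribed rate $c_t(xy)$. Its law solves the heat equation in divergence form,
\begin{equation}\label{heat}
\partial_t h_t(x)=\sum_{y\sim x}c_t(xy)\,\big(h_t(y)-h_t(x)\big).
\end{equation}
It should be compared with the discrete-time chain
\begin{equation}\label{disc}
\PP(X_{t+1}=y\mid X_t=x)=c_t(xy)\Big/\sum_{z\sim x}c_t(xz).
\end{equation}
The reversing measure of \eqref{disc} moves in time and acts like a flashing potential. A travelling wave of bounded conductances can therefore make \eqref{disc} transient on the half-line (Amir et al., 2020, Section 3). Equation \eqref{heat} has no such mechanism, because the counting measure is invariant at all times. In finite systems, periodic modulation of this kind generates no steady current (Rahav et al., 2008).

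The known results on \eqref{heat} point to stability. On $\mathbb Z^d$, rates bounded above and below give two-sided Gaussian estimates and leave the type unchanged (Giacomin and Posta, 2001; Delmotte and Deuschel, 2005). The estimates extend to graphs with volume doubling and a Poincar\'e inequality (Huang and Kumagai, 2016). Dembo et al.\ (2017) deduce transience in changing environments from isoperimetry. The results that need no geometry restrict the time dependence instead. Park and Ray (2024) assume that the changes of resistance are summable. Li and Park (2026) prove the non-decreasing parts of Conjecture 7.1 of Amir et al.\ (2020); see also Moumeni (2026). To our knowledge, the following question has remained open: \emph{does the walk \eqref{heat}, with rates between two positive constants, have the type of the underlying graph whenever the degrees are bounded?}

We show that the answer is negative in both directions, even for trees and even if the rates tend to $1$ uniformly. We also find how fast they must tend to $1$ for stability to hold on all graphs: the critical order is $1/\log\log t$. Finally, we show that non-increasing rates of arbitrarily small contrast can reverse the type.

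The counterexamples rest on an idea of Vorotnikov (2013). He replaces a flashing ratchet by a \emph{squeezing ratchet}, in which strong wells collect the particles at known points. He computes its behaviour from Green's function and then returns to the original model by a limit. Our wells are large finite trees, which hold the walker for widely separated periods. If the walker is moving at a given time, the clock thus reveals which group of wells it has just left. A schedule fixed in advance can then act as if it observed the walker.

Section 2 states the results. Section 3 introduces the squeezed walk, and Section 4 evaluates it on two families of graphs. Section 5 gives an energy estimate and derives the main theorems. Section 6 discusses their scope. The auxiliary statements are proved in the appendices.

\section{Preliminaries}

Throughout, $G=(V,E)$ is an infinite connected graph of bounded degree with a root $o$. We orient the edges and write $\nabla f$ for the increments of $f$ along them. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(V)$ or $\ell^2(E)$. Positive constants $C$ may change from line to line, and $\asymp$ means equality up to such factors. For standard facts on electrical networks we refer to Lyons and Peres (2016, Chapter 2).

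\begin{defn}
A \emph{schedule} is a deterministic measurable family of rates $c_t:E\to[1/2,2]$, $t\ge0$. Its \emph{amplitude} is
\[
a(t)=\sup_{e\in E}|c_t(e)-1|.
\]
The walk $X$ is \emph{recurrent} (\emph{transient}) if, for every starting time and vertex, almost surely every vertex (no vertex) is visited at arbitrarily late times.
\end{defn}

By the conditional Borel--Cantelli lemma, it is enough to test one vertex.

\begin{theorem}\label{main}
Let $\alpha:[0,\infty)\to(0,\infty)$ be non-increasing.

\textup{(a)} Suppose that
\[
\int_3^\infty\frac{\alpha(t)}{t\log t}\,dt<\infty .
\]
Then, for every $G$ and every schedule with $a\le\alpha$, the walk $X$ has the type of $G$.

\textup{(b)} Suppose that $\alpha(t)\log\log t\to\infty$. Then there is a recurrent tree with a schedule for which $X$ is transient, and a transient tree with a schedule for which $X$ is recurrent. In both cases the degrees are at most $4$ and $a\le\alpha$.
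\end{theorem}

If $\alpha(t)=(\log\log t)^{-p}$ for large $t$, part (a) applies for $p>1$ and part (b) for $0\le p<1$.

\begin{theorem}\label{mono}
There is a recurrent planar graph with a schedule for which $X$ is transient, and a transient planar graph with a schedule for which $X$ is recurrent, with the following properties. The degrees are at most $5$, each rate is non-increasing, changes at most once and ends at $1$, and $a(t)\to0$.
\end{theorem}

\begin{remark}\label{rem}
After a shift of time, the rates in Theorem \ref{mono} lie in $[1,1+\eps]$ for any given $\eps>0$, on the same two graphs. The proofs of Theorems \ref{main}(b) and \ref{mono} also cover the chain \eqref{disc}. So no restriction on the contrast can save the non-increasing parts of Conjecture 7.1 of Amir et al.\ (2020), in discrete or in continuous time. We claim no priority for the bare failure of those parts, on which Li and Park (2026) should also be consulted.
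\end{remark}

\section{Squeezed walk}

\begin{defn}
A \emph{skeleton} is a connected graph $H$ with degrees at most $4$, together with integer edge lengths $D(e)\ge1$, integer vertex \emph{ranks} $r(x)\ge0$, and edge weights $c^k(e)\in[1/2,2]$, $k\ge0$. Each rank is taken by finitely many vertices. The \emph{squeezed walk} $Y$ crosses $e$ at rate $c^M(e)/D(e)$, where $M$ is the largest rank visited so far. Its \emph{records} are the starting vertex and the vertices at which $M$ increases.
\end{defn}

Between two records, $Y$ is an ordinary network walk, absorbed at the vertices of higher rank. Let $D(y)$ be the least length of an edge at $y$, and put
\[
\delta(z)=\E_z\sum_{\text{records }y}\frac1{D(y)} .
\]
The rates of $Y$ depend on its past. The next theorem removes this dependence.

\begin{theorem}\label{sq}
Let $H$ be an infinite skeleton with root $o$, and let $\delta(z)\to0$ as $r(z)\to\infty$. Replace each edge $e$ by a path of $D(e)$ edges. One can hang a finite binary tree (a \emph{well}) from each vertex of $H$, obtaining a graph $G$, and choose integers $0=t_0<t_1<\cdots$ so that the following holds.

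For $t\in[t_k,t_{k+1})$, let $c_t=c^k(e)$ along the path replacing $e$, and $c_t=1$ in the wells. If, from every starting vertex, $Y$ almost surely visits $o$ finitely (infinitely) often, then $X$ is transient (recurrent).

If the edges meeting $\{r\le k\}$ have total length at most $A4^k$ for all $k$, then $\log t_k\le C k^2$ for $k\ge1$, where $C$ depends only on $A$.
\end{theorem}

The wells are finite dead ends. Hence $G$ has the type of the network $H$ with resistances $D(e)$.

\section{Squeezed walks on trees and in cells}

\subsection*{Trees}
Fix numbers $w_m$, $m\ge0$, with
\begin{equation}\label{w}
2^{-m}\le w_m\le3,\qquad 1/2\le w_{m+1}/w_m\le2 .
\end{equation}
Let $H$ be the rooted binary tree. For $2^m\le n<2^{m+1}$, give the edges between depths $n-1$ and $n$ the length $D_n=\lceil2^{n-m}w_m\rceil$. Together these edges have resistance
\[
R_n=2^{-n}D_n\asymp2^{-m}w_m .
\]
The network is therefore transient exactly when $\sum w_m<\infty$.

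For $n\ge4$ put $B=\lfloor\log_2n\rfloor-1$. For $1\le i\le B$, the $i$th \emph{block} consists of the edges between depths $n-2^i$ and $n-2^{i-1}$. The \emph{label} of a vertex $x$ of depth $n$ is $b\in\{0,1\}^B$, where $b_i$ is the turn, left or right, that the path from $o$ to $x$ takes on leaving depth $n-2^i$. Vertices of depth less than $4$ get the empty label. Number the pairs (depth, label) from $0$ in lexicographic order, and use these numbers as ranks. A vertex of depth $n$ has rank between $n$ and $n^2$.

Fix numbers $\eps_n\in(0,1/2]$ and a sign $\pm$. If $k$ corresponds to $(n,b)$, put $c^k=(1\pm\eps_n)^{-1}$ on those edges of each block $i$ that are reached by the turn $b_i$. Put $c^k=1$ on all other edges.

\begin{lemma}\label{tree}
There are absolute constants $C,c_1>0$ with the following properties. From any starting vertex, the mean number of records of depth $n$ is at most $C$. For $x$ of depth $n\ge4$, the probability $\pi(x)$ that $Y$, started at $x$, reaches $o$ before its next record satisfies
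\[
\pi(x)\le CR_n\,n^{-c_1\eps_n}\quad(\text{sign }+),\qquad
\pi(x)\ge\frac{R_n\,n^{c_1\eps_n}}{C(R_1+\dots+R_n)}\quad(\text{sign }-).
\]
\end{lemma}

A similar change in the exponent of a ruin probability drives the phase transition of once-reinforced walk on trees (Collevecchio et al., 2020), where the environment does observe the walker.

\subsection*{Cells}
Monotone weights call for a different construction. Fix $\Lambda\in(1,2]$.

\begin{defn}
A \emph{cell} is a finite skeleton $\Gamma$ with unit lengths and two terminals $x_-,x_+$ of degree at most $2$, which stays planar when the terminals are joined. The terminal $x_-$ has rank $0$, and $x_+$ is the only vertex of the top rank $K(\Gamma)\ge1$. Each edge has a \emph{threshold} in $\{0,\dots,K(\Gamma)\}$. Its weight $c^k$ is $\Lambda$ for $k$ below the threshold, and $1$ otherwise.

Let $\tau(\Gamma)$ be the time that $Y$, started at $x_-$, spends there before reaching $x_+$. Let $R(\Gamma)$ be the resistance between the terminals for unit weights. The \emph{ratio} of the cell is
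\[
\rho(\Gamma)=\E\tau(\Gamma)/R(\Gamma)\in(0,\infty).
\]
\end{defn}

A \emph{plain edge} is a single edge with threshold $0$; its ratio is $1$. The effect of a cell on its surroundings is given by Green's function.

\begin{lemma}\label{green}
Attach a cell, at $x_-$ only, to a finite connected network with fixed conductances, whose vertices have rank $0$. Let $Z\not\ni x_-$ be a set of vertices of the network. Within the network, let $\gamma$ be the effective conductance from $x_-$ to $Z$, and let $\phi$ be the voltage equal to $1$ at $x_-$ and $0$ on $Z$. Start $Y$ at $x_-$ and stop it on $Z\cup\{x_+\}$.

Then $Y$ stops in $Z$ with probability $p=1-\E e^{-\gamma\tau(\Gamma)}$, and its mean time at a vertex $x$ of the network is $\phi(x)p/\gamma$. If $Z$ is empty, this mean time is $\E\tau(\Gamma)$.
\end{lemma}

To join cells \emph{in series}, identify each $x_+$ with the next $x_-$, and raise the ranks and thresholds of each cell by the sum of the preceding top ranks. The \emph{wire} $\Gamma^N$ is the series formed by a plain edge, $N$ copies of $\Gamma$, and another plain edge. It is a cell whose terminals have degree $1$.

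\begin{lemma}\label{wire}
As $N\to\infty$, we have $\rho(\Gamma^N)\to\rho(\Gamma)$. If $\gamma_NR(\Gamma^N)\to s\in(0,\infty)$, then
\[
\E e^{-\gamma_N\tau(\Gamma^N)}\to(1+s)^{-\rho(\Gamma)} .
\]
\end{lemma}

This power law is familiar from Brownian motion perturbed at its maximum (Carmona et al., 1998). A Wheatstone bridge built from wires pushes the ratio further from $1$, and repeating this step gives the following.

\begin{prop}\label{ext}
For every $\Lambda\in(1,2]$, the ratios of cells have infimum $0$ and supremum $\infty$.
\end{prop}

\section{Energy estimate and behaviour of the flashing walk}

Let $X$ start from $x_0$ at time $s_0$, and let $\Omega\ni x_0$ be a finite connected set of vertices. Denote by $h_t(x)$ the probability that $X_t=x$ and that $X$ has not left $\Omega$. For every $\varphi$ vanishing outside $\Omega$,
\begin{equation}\label{weak}
\langle\partial_th_t,\varphi\rangle=-\langle c_t\nabla h_t,\nabla\varphi\rangle .
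\end{equation}
Let $\theta_{s_0}\in\ell^2(E)$ satisfy $\langle\theta_{s_0},\nabla\varphi\rangle=\varphi(x_0)$ for these $\varphi$. Put
\[
\theta_t=\theta_{s_0}-\int_{s_0}^tc_u\nabla h_u\,du,\qquad
\Theta(t)=\|\theta_t\|^2+t\|h_t\|^2 .
\]
Then \eqref{weak} gives
\begin{equation}\label{flow}
\langle\theta_t,\nabla\varphi\rangle=\langle h_t,\varphi\rangle .
\end{equation}

\begin{lemma}\label{energy}
There is an absolute constant $C_0$ with the following property. Let $\max(1,s_0)<s<T$ and $\log T\ge3$. If $a\le\eps$ on $[s,T]$ and $C_0\eps\log\log T\le1$, then
\begin{gather*}
\sup_{[s,T]}\Theta\le(1+C_0\eps\log\log T)\,\Theta(s),\\
\Big\|\int_s^T|\nabla h_t|\,dt\Big\|\le C_0\,\Theta(s)^{1/2}\log\log T .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $T_m=\exp\exp2^m$. The hypothesis gives $\sum2^m\alpha(T_m)<\infty$. So Lemma \ref{energy} applies on $[T_m,T_{m+1}]$, with $\eps=\alpha(T_m)$, for all large $m$, and the product of its factors converges. On the remaining bounded time interval we use $\|h_t\|\le1$ and $\|\nabla h_t\|\le C$. It follows that $\Theta(t)$ and $\|\int_{s_0}^t(c_u-1)\nabla h_u\,du\|$ are bounded. By the definition of $\theta_t$,
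\begin{equation}\label{unif}
\Theta(t)+\Big\|\nabla\int_{s_0}^th_u\,du\Big\|^2\le C(1+\|\theta_{s_0}\|^2),
\end{equation}
with $C$ independent of $t$ and $\Omega$.

If $G$ is transient, a unit flow of finite energy between $x_0$ and infinity serves as $\theta_{s_0}$ for every $\Omega$. Then
\[
\int_{s_0}^th_u(x_0)\,du=\Big\langle\theta_{s_0},\nabla\int_{s_0}^th_u\,du\Big\rangle\le C .
\]
Let $\Omega\uparrow V$ and $t\to\infty$. The mean time spent at $x_0$ is finite. Since the rates are bounded, $X$ is transient.

Now let $G$ be recurrent and $x_0\ne o$. Take for $\theta_{s_0}$ the unit flow along a simple path between $o$ and $x_0$. Let $\Omega$ increase to the component $\Omega_\infty$ of $x_0$ in $G\setminus\{o\}$. In the limit, $h_t$ is the law of the walk killed at $o$, and $\Theta$ is still bounded. Both $h_t$ and $\theta_t$ are summable, so \eqref{flow} extends to bounded $\varphi$ vanishing outside $\Omega_\infty$. Given $\eta>0$, recurrence provides a finitely supported $\chi$ with $\chi(o)=1$ and $\|\nabla\chi\|\le\eta$. Taking $\varphi=(1-\chi)1_{\Omega_\infty}$, we get
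\[
\sum_xh_t(x)\le\|\theta_t\|\eta+\|h_t\|\,\|\chi\|\le C\eta+Ct^{-1/2}\|\chi\| .
\]
Thus $X$ reaches $o$ almost surely, from every vertex and every starting time. Hence it is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Use the trees of Section 4. Since $2^n/n^2\le D_n\le4\cdot2^n$, Lemma \ref{tree} gives $\delta(z)\to0$, and the last assertion of Theorem \ref{sq} applies with an absolute $A$. So all time intervals that belong to depth $n$ end before $\exp(C_1n^4)$, where $C_1$ does not depend on $(w_m)$, $(\eps_n)$ or the sign. Put
\[
\eps_n=\tfrac12\min\{1,\alpha(\exp(C_1n^4))\}.
\]
On those intervals $a(t)\le2\eps_n\le\alpha(t)$. The hypothesis gives $\eps_n\log n\to\infty$, and hence
\[
g_m=\min_{2^m\le n<2^{m+1}}n^{c_1\eps_n}\to\infty .
\]
Choose $0=m_0<m_1<\cdots$ with $\sum_m2^{-|m-m_j|}/g_m\le2^{-j}$ for $j\ge1$. In particular $g_{m_j}\ge2^j$.

First take the sign $+$ and $w_m=\sum_{j\ge0}2^{-|m-m_j|}$. Then \eqref{w} holds, $\sum w_m=\infty$ and $\sum w_m/g_m<\infty$. The tree is recurrent. By Lemma \ref{tree}, the mean number of intervals between records in which $Y$ visits $o$ is finite. So $X$ is transient by Theorem \ref{sq}.

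Next take the sign $-$ and $w_m=\sum_{j\ge0}2^{-j-|m-m_j|}$. Then \eqref{w} holds, $\sum w_m<\infty$ and $\sum w_mg_m=\infty$. The tree is transient. For large $n$, the first visit of $Y$ to depth $n$ is a record. Given the past, $Y$ then reaches $o$ before depth $n+1$ with probability at least $R_nn^{c_1\eps_n}/C$. These bounds are not summable, so $Y$ visits $o$ infinitely often. Hence $X$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
For $m\ge1$, Proposition \ref{ext} and Lemma \ref{wire} provide a wire $\Gamma_m$, with $\Lambda=1+1/m$, for either of the following two cases:
\begin{enumerate}
\item[(i)] $s_m=1$ and $\rho(\Gamma_m)\le2^{-m}$;
\item[(ii)] $s_m=2^{-m}$ and $\E\exp\big(-s_m\tau(\Gamma_m)/R(\Gamma_m)\big)\le1/2$.
\end{enumerate}
Choose $n_1<n_2<\cdots$ with $s_m2^{n_m}/R(\Gamma_m)\ge n_m^2K(\Gamma_m)$. In the rooted binary tree, replace each of the $2^n$ edges of level $n=n_m$ by a copy of $\Gamma_m$, all of whose edges get the length $D_n=\lceil s_m2^n/R(\Gamma_m)\rceil$. At the other levels keep plain edges, with constant weight $1$ and length $D_n=n^2$. Raise the ranks and thresholds along each ray as in a series.

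This skeleton is planar. Apart from the starting vertex, at most $K(\Gamma_m)$ records lie inside the cells of level $n_m$, and at most one record is a junction of any given depth. Level $n$ thus adds at most $2/n^2$ to $\delta(z)$, and Theorem \ref{sq} applies. The resulting graph and schedule have the structure required in Theorem \ref{mono}.

For unit weights, level $n$ has resistance $R_n\in[s_m,2s_m]$ if $n=n_m$, and $R_n=n^22^{-n}$ otherwise. By symmetry these resistances add. So $G$ is recurrent in case (i) and transient in case (ii).

Identify all copies within each level. The jump chain of $Y$ projects to that of the squeezed walk on a single series of cells, with the rates of the $n$th cell multiplied by $2^n/D_n$. Only $o$ projects to $o$. Call the period between the first visits to the two terminals of the $n$th cell the $n$th passage. During it, all earlier cells have their final weights.

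In case (i), Lemma \ref{green} shows that the mean time at $o$ during the $n$th passage is $R_n$ times the ratio of the cell. These numbers are summable, so $o$ is visited finitely often.

In case (ii), put $S=1+\sum R_n$. By Lemma \ref{green} with $Z=\{o\}$ and Jensen's inequality, the passage $n_m$ avoids $o$, given the past, with probability at most
\[
\E\exp\Big(-\frac{s_m\tau(\Gamma_m)}{S\,R(\Gamma_m)}\Big)\le2^{-1/S}<1 .
\]
So $o$ is visited infinitely often. Theorem \ref{sq} completes both cases.
\end{proof}

\section{Discussion}

Symmetric rates cannot concentrate mass, but they can change the route by which it spreads. When wells release the mass group by group, a schedule can open or obstruct the way back for each group in turn. In the trees of Section 4, about $\log\log t$ scales of resistance are available at time $t$, and each contributes a factor $1\pm O(a(t))$. Lemma \ref{energy} shows that no graph offers a gain of larger order.

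Theorem \ref{main} determines the critical exponent, but it does not decide the borderline case $a(t)\asymp1/\log\log t$. We prove no rate of decay in Theorem \ref{mono}, and we do not assert Theorem \ref{main}(a) for the chain \eqref{disc}. The cycles in Theorem \ref{mono} cannot be avoided altogether: a walk on a tree whose conductances decrease to a transient network is transient (Amir et al., 2020, Theorem 5.2).

\appendix

\section{Proof of Theorem \ref{sq}}

The argument applies to both \eqref{heat} and \eqref{disc}.

\emph{Wells and times.} Suppose that $t_k$ has been chosen, and define $d$ by $4(t_k+2)\le2^d<8(t_k+2)$. Join each vertex $y$ of rank $k$ by one edge to the root of a full binary tree whose leaves are at distance $d$ from $y$. By the gambler's ruin formula, a walker entering this well reaches a leaf before $y$ with probability at least $1/2$. Each departure from a leaf leads to $y$, before any return to the leaves, with probability $1/(2^d-1)$. The mean number of such departures in time $t_k+1$ is at most $t_k+2$. Hence the walker stays in the well for longer than $t_k$ with probability at least $1/4$.

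Let $F_k$ consist of the vertices of $H$ of rank at most $k$, their wells, and the interior vertices of the paths at them. Let $v_k$ be the number of vertices of $F_k$ outside the wells. Then $|F_k|\le9v_k(t_k+2)$, and every point of $F_k$ is within distance $v_k+d$ of the complement. Green's function of $F_k$ is bounded by the resistance to the complement. So, for the fixed weights $c^k$, the mean exit time from $F_k$ is at most $Cv_k^2(t_k+2)\log(t_k+2)$. With a large absolute $C$, put
\[
t_{k+1}=t_k+\big\lceil C2^kv_k^2(t_k+2)\log(t_k+2)\big\rceil .
\]
If $v_k\le2A4^k$, then $u_k=\log(t_k+2)$ satisfies $u_{k+1}\le u_k+\log u_k+C(k+1)$. Induction gives $u_k\le C(k+1)^2$, which is the last assertion of the theorem.

Fix the starting time and vertex of $X$. Let $\zeta_k$ be the first time at which $X$ is at a vertex of $H$ of rank at least $k$. The walk can leave $F_k$ only through a vertex of rank greater than $k$. By Markov's inequality,
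\begin{equation}\label{late}
\PP(\zeta_{k+1}\ge t_{k+1})\le2^{-k}\quad\text{for all large }k .
\end{equation}

\emph{Leaks.} Suppose that $X$ is at a vertex $y$ of rank $k$ at a stopping time $\zeta$. Let $\sigma$ be the first time, not before $\max(\zeta,t_k)$, at which $X$ is at $y$. Say that $y$ \emph{leaks} if $X$ visits another vertex of $H$ between $\zeta$ and $\sigma$.

A leak requires a departure from $y$ during $[\zeta,t_k]$ after which a whole path is crossed without a return to $y$. Each departure enters the well with probability at least $1/9$. It is therefore the last one before $t_k$ with probability at least $1/36$, and the mean number of such departures is at most $36$. Inside a path, the two directions are equally likely at all times. So each departure leads to a crossing with probability at most $1/D(y)$. Given the past, $y$ thus leaks with probability at most $36/D(y)$.

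\emph{Coupling.} Fix a large $K$. The \emph{trace} of $X$ is the sequence of vertices of $H$ that it visits from time $\zeta_K$ on, with consecutive repetitions deleted. We construct the jump chain of $Y$, started at $X_{\zeta_K}$, one segment between records at a time.

Suppose that it has agreed with the trace up to a record $y$ of rank $k$, and that $y$ does not leak. From time $\sigma$, run a walk with the fixed weights $c^k$, chosen to coincide with $X$ until $t_{k+1}$. Take its trace, up to the first vertex of higher rank, as the next segment. By the series law this segment has the correct distribution. It agrees with the trace of $X$ if $\zeta_{k+1}<t_{k+1}$. After a leak or a disagreement, sample the remaining segments independently of $X$. A leak is decided by time $\sigma$, so every segment has the correct conditional law.

By \eqref{late}, the two sequences differ with probability at most
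\[
36\sup_{r(z)\ge K}\delta(z)+\sum_{k\ge K}2^{-k}.
\]
This tends to $0$ as $K\to\infty$. Finally, $X$ visits $o$ at arbitrarily late times exactly when its trace contains $o$ infinitely often. \qed

\section{Proof of Lemma \ref{tree}}

By \eqref{w}, $R_j\asymp R_n$ for $n/2\le j\le n+1$, with absolute constants. So a jump from depth $n\ge1$ goes to the parent, and likewise to a child, with probability bounded below. Once a child is reached there are no further records of depth $n$. This proves the first claim.

Fix $x$ of depth $n\ge4$ and the weights $c^{r(x)}$. For $d\in\{n,n+1\}$, let $\phi_d$ be the voltage at the parent of $x$ when $o$ has voltage $1$ and depth $d$ is grounded. Vertices of depth less than $n$ have lower rank than $x$, and those of depth $n+1$ have higher rank. Hence
\[
\phi_n/C\le\pi(x)\le\phi_{n+1}.
\]

For $0\le i\le B$, all vertices of depth $n-2^i$ have isomorphic weighted subtrees. Write the resistance of such a subtree to the ground as $2^{n-2^i}r_i$. Thus $r_0$ is $R_n$ or $R_n+R_{n+1}$. Let $L_i$ be the sum of the $R_j$ over the $i$th block, and put
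\[
A_i=r_{i-1}+L_i,\qquad A_i'=r_{i-1}+(1\pm\eps_n)L_i .
\]
For $i\ge1$, the two halves of the subtree have resistances $2^{n-2^i+1}A_i$ and $2^{n-2^i+1}A_i'$. Therefore $r_i=2A_iA_i'/(A_i+A_i')$. The path to $x$ runs through the second half. Across the block, its voltage is multiplied by
\[
\frac{r_{i-1}}{A_i'}=\frac{r_{i-1}}{r_i}\Big(1\pm\frac{\eps_nL_i}{2A_i}\Big)^{-1}.
\]
The voltage at depth $n-2^B$ is $r_B/(r_B+S)$, where $S=R_1+\dots+R_{n-2^B}$. Consequently
\[
\phi_d=\frac{r_0}{r_B+S}\prod_{i=1}^B\Big(1\pm\frac{\eps_nL_i}{2A_i}\Big)^{-1}.
\]
Since $n-2^B\ge n/2$, we have $L_i\asymp2^iR_n$. Also $r_i\le r_{i-1}+\frac32L_i$, so $A_i\asymp L_i$. Finally $r_0\asymp R_n$, $r_B+S\asymp R_1+\dots+R_n\ge1/2$, and $B\ge\log_2n-2$. Both bounds follow. \qed

\section{Proof of Lemmas \ref{green} and \ref{wire}}

Index the excursions from $x_-$ into the network by the time spent at $x_-$. They do not alter $M$, so they form a Poisson process independent of the motion in the cell. Those that reach $Z$ occur at rate $\gamma$. The total time at $x_-$ is therefore the minimum of $\tau(\Gamma)$ and an independent exponential variable of rate $\gamma$. This gives the formula for $p$, and the mean of that time is $p/\gamma$, or $\E\tau(\Gamma)$ if $Z$ is empty.

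Let $g$ be Green's function of the network killed on $Z\cup\{x_-\}$; it is symmetric. Per unit time at $x_-$, the excursions spend at $x\ne x_-$ a mean time $\sum_yc(x_-y)g(y,x)=\phi(x)$. If $Z$ is empty, then $\phi\equiv1$. This proves Lemma \ref{green}.

Write $R=R(\Gamma)$ and $\tau=\tau(\Gamma)$. While $Y$ makes its first passage through one cell of a series, the earlier cells have unit weights and do not alter $M$. Lemma \ref{green} gives $\E\tau(\Gamma^N)=N\E\tau+2$. Since $R(\Gamma^N)=NR+2$, the ratios converge.

Now join the first terminal of $\Gamma^N$ to an absorbing vertex by an edge of conductance $\gamma_N$. Compute the probability of avoiding that vertex by Lemma \ref{green}, first for the whole wire and then cell by cell. The factors of the two plain edges tend to $1$, so
\[
\E e^{-\gamma_N\tau(\Gamma^N)}=(1+o(1))\prod_{j=0}^{N-1}\E\exp\Big(-\frac{\tau}{\gamma_N^{-1}+1+jR}\Big).
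\]
As $u\downarrow0$, $\log\E e^{-u\tau}\sim-u\E\tau$. Hence the logarithm of the product tends to
\[
-\rho(\Gamma)\int_0^1\frac{du}{s^{-1}+u}=-\rho(\Gamma)\log(1+s).\qed
\]

\section{Proof of Proposition \ref{ext}}

\emph{Two initial cells.} A single edge with threshold $1$ has ratio $1/\Lambda<1$.

For a ratio above $1$, take a triangle $x_-,u,v$ with an extra edge $ux_+$. Let $x_-,u,v,x_+$ have ranks $0,0,1,2$. Give $uv$ the threshold $1$ and the other edges the threshold $0$. The resistance is $5/3$. The mean times $g_-,g_u$ spent at $x_-,u$ before hitting $\{v,x_+\}$ solve $2g_--g_u=1$ and $(2+\Lambda)g_u=g_-$. So $g_u=1/(3+2\Lambda)$, and $v$ is hit first with probability $1-g_u$. From $v$, with unit weights, the mean time at $x_-$ is $4/3$. The ratio is
\[
\frac35\Big(g_-+\frac43(1-g_u)\Big)=\frac{14+11\Lambda}{15+10\Lambda}>1 .
\]

\emph{The bridge.} Let $\Gamma$ have ratio $\rho$. Fix an integer $k\ge1$, and put $\eta=1/k$ and $\beta=(1+\Lambda)/2$. Denote by $R_1,K_1$ the resistance and top rank of $\Gamma^{kN}$, and by $R_2,K_2$ those of $\Gamma^N$. Then $R_2/R_1\to\eta$ as $N\to\infty$.

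Take four vertices $x_-,u,v,x_+$ with ranks $0$, $K_1$, $K_1+K_2$, $K_1+2K_2$, and connect them as follows.
\begin{itemize}
\item Join $x_-$ to each of $u$ and $v$ by a copy of $\Gamma^{kN}$.
\item Join $u$ to $x_+$ by $\Gamma^N$, with interior ranks and thresholds raised by $K_1$.
\item Join $v$ to $x_+$ by $\Gamma^N$, with these raised by $K_1+K_2$.
\item Join $u$ to $v$ by a path of $\lceil2R_1\rceil$ edges with threshold $K_1+K_2$ and interior ranks $0$.
\end{itemize}
This is a cell. By symmetry, its resistance is $(R_1+R_2)/2$. We compute its mean time at $x_-$ in three stages, up to $o(R_1)$.

The first stage lasts until $u$ or $v$ is hit, and each is hit with probability $1/2$. Folding the two long wires together gives the walk in $\Gamma^{kN}$ with the rate at $x_-$ doubled. So this stage contributes $\rho R_1/2$.

The second stage occurs if $u$ was hit, and lasts until $v$ or $x_+$ is hit. The long wires now have weight $1$, and the path $uv$ has weight $\Lambda$. Apply Lemma \ref{green} to the wire from $u$ to $x_+$, with $Z=\{v\}$. Here $\gamma\sim\beta/R_1$, and the voltage at $x_-$ is $1/2$. By Lemma \ref{wire}, the stage ends at $v$ with limiting probability
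\[
p=1-(1+\beta\eta)^{-\rho}.
\]
When it occurs, it contributes $pR_1/(2\beta)$.

The third stage occurs if $v$ is hit before $x_+$, which has limiting probability $(1+p)/2$. All edges outside the wire from $v$ to $x_+$ now have weight $1$. Apply Lemma \ref{green} to that wire, taking for $Z$ the end of the other short wire, viewed as a separate copy of $x_+$. Here $1/\gamma\sim(1+\eta)R_1$, and the voltage at $x_-$ tends to $(\frac12+\eta)/(1+\eta)$. When it occurs, this stage contributes $(\frac12+\eta)qR_1$, where
\[
q=1-\Big(1+\frac\eta{1+\eta}\Big)^{-\rho}.
\]

The ratio of the new cell therefore tends to
\[
\Phi_\eta(\rho)=\frac{2\rho+p/\beta+(1+p)(1+2\eta)q}{2(1+\eta)} .
\]
With $\mu=\rho(\rho+1)/2$, we have, as $\eta\to0$,
\begin{align*}
p/\beta&=\rho\eta-\mu\beta\eta^2+O(\eta^3),\\
(1+p)(1+2\eta)q&=\rho\eta+(\rho^2\beta+\rho-\mu)\eta^2+O(\eta^3).
\end{align*}
Hence
\begin{equation}\label{Phi}
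\Phi_\eta(\rho)=\rho+\frac{\Lambda-1}8\,\rho(\rho-1)\,\eta^2+O(\eta^3).
\end{equation}

\emph{Conclusion.} Suppose that the supremum $\rho^*>1$ of the ratios is finite. By \eqref{Phi}, $\Phi_\eta(\rho^*)>\rho^*$ for some $\eta=1/k$. By continuity, $\Phi_\eta(\rho(\Gamma))>\rho^*$ for some cell $\Gamma$. For large $N$ the bridge then has ratio above $\rho^*$, a contradiction. The infimum is less than $1$, and the same argument shows that it cannot be positive. \qed

\section{Proof of Lemma \ref{energy}}

We test \eqref{weak} with nonlinear functions of the solution, as in Moser (1964), but weighted by its time integral. All constants below are absolute.

\emph{Notation.} Put $N=\log T$, $\kappa=N^{-2}$ and $\ell=\log(3/\kappa^2)$. Then $\ell\asymp\log\log T$, $\int_s^Tdt/t\le N$ and $\kappa N\ell\le2$. We may assume that $\eps\ell$ is as small as needed.

View each edge meeting $\Omega$ as a unit interval, extend $h$ linearly to it, and read $\nabla$ as the derivative. Since $\nabla h$ is constant on each edge, \eqref{weak} holds for all continuous, edgewise smooth $\varphi$ that vanish at the vertices outside $\Omega$, with an integral over the edges on the right. We write $\iint$ for the integral over the edges and over $[s,T]$. Define
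\[
\psi=\int_s^Th\,dt,\quad W=\int_s^T|\nabla h|\,dt,\quad U=\kappa\psi+\int_s^th,
\]
\[
z=\frac{th}\psi,\qquad \omega=\frac{h+\kappa^2\psi/t}U .
\]
We have $h>0$ on $\Omega$. On an edge leaving $\Omega$ the quotients are constant, so they are defined everywhere. Note that $\kappa\psi\le U\le2\psi$. Set
\[
Q=\int_s^T\|h\|^2dt,\qquad
\cE=\sup_{[s,T]}\Theta+Q+\|\nabla\psi\|^2,\qquad
\cD=\iint\frac{|\nabla h|^2}\omega .
\]
All of these are finite. Since $\omega\le\partial_t\log U+\kappa/t$, we have $\int_s^T\omega\,dt\le2\ell$ at every point. By the Cauchy--Schwarz inequality,
\begin{equation}\label{W}
\|W\|^2\le2\ell\cD .
\end{equation}
Since $c_t\ge1/2$, \eqref{weak} also gives
\begin{equation}\label{L2}
\frac d{dt}\big(t\|h\|^2\big)\le\|h\|^2-t\|\nabla h\|^2,\qquad\text{so}\qquad\iint t|\nabla h|^2\le\cE .
\end{equation}

\emph{Test functions.} For $j\in\{0,1\}$ put
\[
f(z)=1+\frac j\ell\int_0^z\frac{dy}{(y+\kappa^2)(1+y+\kappa^2)},\qquad F(z)=\int_0^zf .
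\]
Then $1\le f\le2$, $0\le zf'\le1/\ell$ and $0\le zf-F\le z/\ell$. Let
\[
\Psi=\frac\psi tF(z),\qquad P=\kappa\psi+\int_s^t\Psi,\qquad w=\frac P\psi\in[\kappa,3].
\]
Thus $h\le\Psi\le2h$ and $U\le P\le2U$, with $P=U$ for $j=0$. Differentiation gives
\[
\nabla\Psi=f\nabla h-\frac{zf-F}t\nabla\psi,\qquad
\partial_t\Psi=f\partial_th+\frac{\psi(zf-F)}{t^2},
\]
and therefore
\begin{equation}\label{Psi}
|\nabla\Psi-f\nabla h|\le\frac h{\ell\psi}|\nabla\psi|,\qquad
\partial_t\Psi\le f\partial_th+\frac ht .
\end{equation}
In particular $|\nabla P|\le4W$. Put $Z_j=\iint(h/U)|\nabla P|^2$. By \eqref{W},
\[
\iint\omega|\nabla P|^2\le Z_j+16\kappa N\|W\|^2\le Z_j+C\cD .
\]
Consequently
\begin{equation}\label{cross}
\iint|\nabla h||\nabla P|\le C(\cD+Z_j).
\end{equation}
Finally, let $g(w)=w+w(1+\log(3/w))/\ell$. On $[\kappa,3]$,
\[
w\le g\le3w,\qquad1\le g'\le2,\qquad g''=-\frac1{\ell w},\qquad g-wg'=\frac w\ell .
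\]
We use $\varphi=f(z)\,\psi\,g(w)$ in \eqref{weak}.

\emph{The time derivative.} At each vertex, \eqref{Psi} gives
\[
-\varphi\,\partial_th\le-\partial_t(\psi g\Psi)+g'\Psi^2+\psi g\,h/t .
\]
Sum over the vertices, integrate in time, and drop the negative term at $T$:
\[
\iint c_t\nabla h\,\nabla\varphi\le6\kappa\langle\psi,h_s\rangle+8Q+6\int_s^T\langle U,h\rangle\frac{dt}t .
\]
By \eqref{flow}, $\langle\psi,h_t\rangle=\langle\theta_t,\nabla\psi\rangle\le\cE$. By Hardy's inequality, $\int_s^T\langle\int_s^th,h_t\rangle\,dt/t\le2Q$. As $\kappa N\le1$, we obtain
\begin{equation}\label{time}
\iint c_t\nabla h\,\nabla\varphi\le C\cE .
\end{equation}

\emph{The gradient.} We have
\[
\nabla\varphi=f'g\,(t\nabla h-z\nabla\psi)+f\Big(g'\nabla P+\frac w\ell\nabla\psi\Big),
\]
and so
\begin{align*}
c_t\nabla h\,\nabla\varphi={}&c_t\,tf'g\,|\nabla h|^2+g'\nabla\Psi\,\nabla P+c_t\Big(\frac{fw}\ell-zf'g\Big)\nabla h\,\nabla\psi\\
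&+g'(f\nabla h-\nabla\Psi)\nabla P+(c_t-1)fg'\nabla h\,\nabla P .
\end{align*}
We estimate the integrals of these five terms in turn.

The first term vanishes for $j=0$. For $j=1$,
\[
\ell\,tf'g\ge\frac{tU}\psi\Big(\frac1{z+\kappa^2}-1\Big)\ge\frac1\omega-2t .
\]
By \eqref{L2}, its integral is then at least $(\cD-2\cE)/(2\ell)$.

The second term is $\frac12g'\partial_t|\nabla P|^2$. We have $-\partial_t[g'(w)]=\Psi/(\ell P)\ge h/(2\ell U)$, and $P=\kappa\psi$ at time $s$. Integration by parts in time shows that its integral is at least $Z_j/(4\ell)-\cE$.

The third integral is at most $C\ell^{-1}\|W\|\|\nabla\psi\|\le C(\cE\cD/\ell)^{1/2}$ in absolute value. The fourth is at most $C\ell^{-1}(\cE Z_j)^{1/2}$, by \eqref{Psi}, since $\int_s^T(h/\psi)\,dt=1$ and $h/\psi\le2h/U$. The fifth is at most $C\eps(\cD+Z_j)$, by \eqref{cross}.

Insert these bounds in \eqref{time} and add the cases $j=0,1$. The quantity $J=(\cD+Z_0+Z_1)/\ell$ satisfies
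\[
J\le C\cE+C(\cE J)^{1/2}+C\eps\ell J .
\]
For small $\eps\ell$ this gives $J\le C\cE$. By \eqref{W} and by \eqref{cross} with $j=0$,
\begin{equation}\label{two}
\|W\|\le C\ell\,\cE^{1/2},\qquad\iint|\nabla h||\nabla U|\le C\ell\,\cE .
\end{equation}

\emph{Closing the estimate.} By \eqref{flow},
\[
\frac d{dt}\|\theta_t\|^2=-2\|h\|^2-2\langle\theta_t,(c_t-1)\nabla h\rangle .
\]
The definition of $\theta_t$ gives $|\theta_t|\le|\theta_s|+|\nabla U|+|\nabla\psi|+\eps W$. So \eqref{two} implies $\iint|\theta_t||\nabla h|\le C\ell\cE$. Together with \eqref{L2}, this yields
\begin{equation}\label{last}
\Theta(t)+\int_s^t\|h\|^2\le\Theta(s)+C\eps\ell\,\cE,\qquad s\le t\le T .
\end{equation}
Moreover, $\|\nabla\psi\|\le\|\theta_s\|+\|\theta_T\|+\eps\|W\|$. Therefore $\cE\le C\Theta(s)+C\eps\ell\cE$, and $\cE\le C\Theta(s)$ for small $\eps\ell$. Substituting this into \eqref{last} and \eqref{two} proves the lemma. \qed

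\end{document}
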